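\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vv}{\bs{v}}
\newcommand{\uu}{\bs{u}}
\newcommand{\ww}{\bs{w}}
\newcommand{\bb}{\bs{b}}
\newcommand{\ff}{\bs{f}}
\newcommand{\nn}{\bs{n}}
\newcommand{\sw}{\bs{s}}
\newcommand{\bg}{\bs{g}}
\newcommand{\vp}{\bs{\varphi}}
\newcommand{\bS}{\bs{S}}
\newcommand{\bD}{\bs{D}}
\newcommand{\bG}{\bs{G}}
\newcommand{\bH}{\bs{H}}
\newcommand{\bI}{\bs{I}}
\newcommand{\bY}{\bs{Y}}
\newcommand{\bN}{\bs{N}}
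\newcommand{\bSig}{\bs{\Sigma}}
\newcommand{\tS}{\tilde{\bS}}
\newcommand{\tD}{\tilde{\bD}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Two-phase flows with surface tension]{On two-phase flows of implicitly constituted incompressible fluids with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large-data three-dimensional flows of two immiscible non-Newtonian fluids with surface tension, the available solutions are \emph{measure-valued}: a Young measure takes the place of the constitutive equation. We construct long-time varifold solutions in which the constitutive equations hold \emph{almost everywhere}. Each fluid is either Newtonian or given by an implicit monotone relation whose coercivity exponent exceeds the dimension. The densities may differ, and the wall carries either the no-slip condition or an implicit slip law with a moving contact line. The main new step shows that a fluid of the second kind always occupies an open set which no part of the interface can enter. If both fluids are of this kind, the whole interface, including its hidden part, stays in a compact set of measure zero.
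\end{abstract}

\maketitle

\section{Background}

Existence proofs for non-Newtonian fluids share one critical step. The approximate stresses and strain rates converge only weakly, and their limits must be shown to obey the constitutive equation. For a single incompressible fluid this step is well understood, from the work of Ladyzhenskaya \cite{Lad} to the theory of implicit relations $\bG(\bS,\bD)=\bs0$ in \cite{BGMS,BMM23}. The proof of Bul\'i\v{c}ek, M\'alek and Maringov\'a \cite{BMM23} rests on two ideas. The relation is replaced by $\bG(\bS-\e\bD,\bD-\e\bS)=\bs0$, which can be solved for $\bS$. The limit is then identified in small space-time cylinders, so that no energy equality is required of it.

For two fluids with surface tension, a problem not considered in \cite{BMM23}, the critical step has remained open. The solutions of Abels \cite{Abels} contain a Young measure in place of the strain rate. Our aim is to remove this measure for a large class of fluids. We show that there are enough cylinders which the interface does not visit, and we use the two ideas there.

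\section{The problem and the main result}\label{S2}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain, $Q:=(0,T)\times\Omega$ and $\Gamma:=(0,T)\times\partial\Omega$. Two fluids with constant densities $\rho_1,\rho_2>0$ fill disjoint sets $E_1(t),E_2(t)\subset\Omega$. With $\bD\vv$ denoting the symmetric gradient of the velocity, we require
\begin{equation}\label{bulk}
\left.\begin{aligned}
\diver\vv&=0,\\
\rho_i\big(\partial_t\vv+\diver(\vv\otimes\vv)\big)&=-\nabla p+\diver\bS+\rho_i\ff,\\
\bG_i(\bS,\bD\vv)&=\bs0
\end{aligned}\quad\right\}\quad\text{in }E_i(t),\ i=1,2.
\end{equation}
The velocity is continuous across the interface, and the interface moves with it. If $\nn$ is the normal pointing out of $E_1(t)$, $\mathsf h$ is the sum of the principal curvatures and $\bs T_i$ is the value of $-p\bI+\bS$ in the $i$-th fluid, then
\begin{equation}\label{jump}
(\bs T_2-\bs T_1)\nn=\sigma\,\mathsf h\,\nn\qquad\text{on the interface},
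\end{equation}
where $\sigma>0$ is the surface tension. On $\Gamma$ we impose one of the conditions
\begin{equation}\label{wall}
\vv=\bs0\quad\text{(no-slip)},\qquad\qquad \vv\cdot\nn=0,\quad\bg(\sw,\vv)=\bs0\quad\text{(slip)},
\end{equation}
where $-\sw$ is the friction force exerted by the wall.

We write the surface energy as $\sigma_1P(E_1)+\sigma_2P(E_2)$, where $P$ is the perimeter in $\R^d$, $\sigma_1,\sigma_2>0$ and $\sigma_1+\sigma_2=\sigma$. The wetted parts of the wall are thus included. The equilibrium contact angle is given by $\cos\vartheta=(\sigma_2-\sigma_1)/\sigma$ and can take any value in $(0,\pi)$. In the slip case the friction balances the tangential traction together with the line force that this energy produces at the contact line, as in \cite{QWS}. Smooth solutions satisfy
\[
\frac{d}{dt}\Big(\int_\Omega\frac{\rho|\vv|^2}{2}+\sum_i\sigma_iP(E_i)\Big)+\int_\Omega\bS:\bD\vv+\int_{\partial\Omega}\sw\cdot\vv=\int_\Omega\rho\ff\cdot\vv .
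\]
This identity bounds the area of the interface, but area can be lost in a weak limit. Following \cite{Plot,Abels}, we therefore describe the interface by varifolds. The question is then the following.

\begin{center}
\begin{minipage}{.8\linewidth}
\emph{Do global varifold solutions exist for large data in which the nonlinear constitutive equations hold pointwise?}
\end{minipage}
\end{center}

To state the assumptions, let $\mathbb E$ be a Euclidean space and $r\in(1,\infty)$, $r':=r/(r-1)$. We call $\A\subset\mathbb E\times\mathbb E$ an \emph{$r$-graph} if
\begin{itemize}
\item[(A1)] $\A$ is maximal monotone and contains $(\bs0,\bs0)$;
\item[(A2)] there are $c_1,c_2>0$ with $\bS\cdot\bD\ge c_1(|\bS|^{r'}+|\bD|^r)-c_2$ for all $(\bS,\bD)\in\A$.
\end{itemize}
Conditions on the partial derivatives of a function which guarantee that its null set is an $r$-graph can be found in \cite{BMM21,BMM23}. We assume:
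\begin{itemize}
\item[(G)] for $i=1,2$, the null set $\A_i$ of $\bG_i$ is an $r_i$-graph over $\mathbb E=\R^{d\times d}_{\rm sym}$, and either $r_i>d$, or $r_i=2$ and $\A_i=\{\bS=2\nu_i\bD\}$ with $\nu_i>0$;
\item[(g)] in the slip case, the null set $\A_w$ of $\bg$ is an $r_w$-graph over $\mathbb E=\R^d$ for some $r_w\in(1,\infty)$.
\end{itemize}
A fluid with $r_i>d$ is called \emph{thickening}. Informally, our result reads:

\begin{center}
\fbox{\begin{minipage}{.8\linewidth}
\emph{Under {\rm(G)} and {\rm(g)}, problem \eqref{bulk}--\eqref{wall} has a global varifold solution for large data, and all constitutive equations hold almost everywhere. A thickening fluid occupies an open set that is free of interface.}
\end{minipage}}
\end{center}
\medskip

\textbf{Earlier work.} Without surface tension, weak solutions were obtained in \cite{NP} for Newtonian fluids and in \cite{Abels} for power-law fluids. With surface tension, strong solutions are known for short times or small data \cite{PS,HS}. For large data, Plotnikov \cite{Plot} introduced varifolds in the study of planar shear-thickening flows. Abels \cite{Abels} treated $d=2,3$ and power-law exponents $r>2d/(d+2)$, with equal densities and no-slip walls. His measure-valued varifold solutions have two possible defects. The varifold may be larger than the boundary of the phases, and the stress is only an average of the constitutive function against a Young measure. He showed that both defects vanish if an energy equality holds.

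For Newtonian fluids the second defect is harmless, and the resulting varifold solutions enjoy weak--strong uniqueness \cite{FH}; see \cite{HM} for a right contact angle. Nonlinear stresses have been identified in modified models, where the interface is diffuse \cite{ADT,AB} or is also driven by its mean curvature \cite{LST}. We know of no such result for the unmodified problem in three dimensions. Theorem~\ref{main} removes the second defect under (G). It does not remove the first, but it restricts where that defect can lie.

\textbf{The main difficulty.} The capillary stress is bounded only as a measure. In the plane, a connected curve of bounded length cannot spread over an open set. In three dimensions, which is our main case, a surface of bounded area can come close to every point by growing thin tentacles. There may then be no cylinder in which the single-fluid argument applies. We exclude this by estimating the logarithm of the distance from a fluid particle to the interface. The estimate adapts the logarithmic bounds of Crippa and De Lellis \cite{CDL} and the one-sided Lipschitz inequality for $W^{1,r}$ fields, $r>d$, used in \cite{CC,BCD} to prove uniqueness of almost all trajectories. Our version involves only the symmetric gradient, and only inside one of the fluids. This is why the other fluid may be Newtonian.

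\textbf{Plan of the paper.} Section~\ref{S3} lists admissible models, and Section~\ref{S4} treats their $\e$-approximations. The theorem is stated in Section~\ref{S5} and proved in Section~\ref{S6}. Section~\ref{S7} describes what remains open.

\section{Examples of admissible constitutive equations}\label{S3}

Table~\ref{tab} contains standard models covered by (G) and (g). Any bulk law in the table can be paired with any other, and the two exponents need not agree.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Navier--Stokes & $\bS=2\nu_*\bD$\\
Power law & $\bS=2\nu_*|\bD|^{r-2}\bD$\\
Ladyzhenskaya & $\bS=2\nu_*(1+|\bD|^{r-2})\bD$\\
Herschel--Bulkley & $2\nu_*|\bD|^{r-2}\bD=(|\bS|-\tau_*)^+\bS/|\bS|$\\
\hline
Navier or power-law slip & $\sw=\gamma_*|\vv|^{r_w-2}\vv$\\
Stick-slip & $\gamma_*\vv=(|\sw|-s_*)^+\sw/|\sw|$\\
\hline
\end{tabular}
\medskip
\caption{Admissible laws. Here $r>d$, $r_w>1$, and the starred constants are positive.}\label{tab}
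\end{table}

The condition $r_i>d$ concerns only large shear rates. Let $\A_0$ be an $r_0$-graph with any $r_0>1$, describing for instance a Bingham or a shear-thinning fluid. For $r>\max\{r_0,d\}$ and any $\delta_*>0$, the relation
\[
\Big(\bS-\big((|\bD|-\delta_*)^+\big)^{r-1}\frac{\bD}{|\bD|},\ \bD\Big)\in\A_0
\]
defines an $r$-graph, since adding a continuous monotone map preserves maximality. It agrees with $\A_0$ for $|\bD|\le\delta_*$.

\section{$\e$-approximations and limits of $r$-graphs}\label{S4}

The following approximation comes from \cite{BMM21,BMM23}. We include the short proof of the properties we need.

\begin{lemma}\label{eps}
Let $\A$ be an $r$-graph and $\e\in(0,1)$. For each $\bD\in\mathbb E$ there is exactly one $\bS=:\bS_\e(\bD)$ such that
\[
(\tS,\tD):=(\bS-\e\bD,\ \bD-\e\bS)\in\A .
\]
The map $\bS_\e$ is Lipschitz continuous and monotone, and $\bS_\e(\bs0)=\bs0$. With $C$ independent of $\e$,
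\begin{equation}\label{epsb}
\bS\cdot\bD\ge\tS\cdot\tD\ge0,\qquad |\bS|\le C(1+|\bD|+|\bD|^{r-1}).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $(\tS,\tD)$ is equivalent to
\[
(1-\e^2)\bD=\tD+\e\tS,\qquad(1-\e^2)\bS=\tS+\e\tD .
\]
By Minty's theorem \cite[Chap.~II]{Brezis}, the first equation has exactly one solution in $\A$, and this solution is a Lipschitz function of $\bD$. The product of the two equations is
\[
(1-\e^2)^2\,\bS\cdot\bD=(1+\e^2)\,\tS\cdot\tD+\e(|\tS|^2+|\tD|^2).
\]
This gives the first part of \eqref{epsb}. The same identity for differences gives monotonicity. Multiplying the first equation by $\tD$ we find $|\tD|\le|\bD|$. Finally, (A2) and Young's inequality give $|\tS|\le C(1+|\tD|^{r-1})$.
\end{proof}

Letting $\e\to0$, we see that for each $\bD$ there is an $\bS$ with $(\bS,\bD)\in\A$. The one of least norm is a Borel function of $\bD$, being the limit of the Yosida approximations \cite[Prop.~2.6]{Brezis}. Hence for each $\bD\in L^r$ on a finite measure space there is $\bS^*\in L^{r'}$ with $(\bS^*,\bD)\in\A$ a.e.

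\begin{lemma}\label{minty}
Let $\A$ be an $r$-graph and $Z$ a finite measure space. Suppose that $(\bS^n,\bD^n)\in\A$ a.e., $\bS^n\tow\bS$ in $L^{r'}(Z)$ and $\bD^n\tow\bD$ in $L^r(Z)$.
\begin{itemize}
\item[(i)] If $(\bS^n-\bS^*)\cdot(\bD^n-\bD)\to0$ in measure for some $\bS^*\in L^{r'}(Z)$, then $(\bS,\bD)\in\A$ a.e.
\item[(ii)] If $(\bS,\bD)\in\A$ a.e., then $\int_Z\theta\,\bS\cdot\bD\le\liminf\int_Z\theta\,\bS^n\cdot\bD^n$ for every $0\le\theta\in L^\infty(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Egorov's theorem, a subsequence of the product tends to zero uniformly on a set $Z_0$ whose complement is as small as we wish. For measurable $Z'\subset Z_0$ it follows that $\int_{Z'}\bS^n\cdot\bD^n\to\int_{Z'}\bS\cdot\bD$. Thus, for each $(\bS',\bD')\in\A$,
\[
\int_{Z'}(\bS-\bS')\cdot(\bD-\bD')=\lim\int_{Z'}(\bS^n-\bS')\cdot(\bD^n-\bD')\ge0 .
\]
We let $(\bS',\bD')$ run through a countable dense subset of $\A$ and use maximality.

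(ii) Pass to the limit in $\int_Z\theta\,(\bS^n-\bS)\cdot(\bD^n-\bD)\ge0$.
\end{proof}

\section{Function spaces and precise statement of the result}\label{S5}

\textbf{Notation.} Let $\CC$ be the set of smooth divergence-free fields on $\overline\Omega$ that have compact support in $\Omega$ (no-slip case) or are tangent to $\partial\Omega$ (slip case). Its closures in $L^2(\Omega)$ and $W^{1,\alpha}(\Omega)$ are $H$ and $V_\alpha$. The orthogonal projection of $L^2(\Omega)$ onto $H$ is $\mathbb P$. We write $(\vv\otimes\bb):\nabla\ww=\vv\cdot(\bb\cdot\nabla)\ww$. In the no-slip case all wall terms below are to be omitted.

A \emph{varifold} is a finite nonnegative measure $\mu$ on $\overline\Omega\times\Sph$. Its mass is $\|\mu\|$, and its first variation is
\[
\delta\mu(\ww):=\int(\bI-\nn\otimes\nn):\nabla\ww(x)\,d\mu(x,\nn),\qquad\ww\in C^1(\overline\Omega;\R^d).
\]
For $E\subset\Omega$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nn_E$, let $\mu_E$ be the image of $\Hd|_{\partial^*E}$ under $x\mapsto(x,\nn_E(x))$. Then $\|\mu_E\|=P(E)$. We write $L^\infty_w(0,T;\mathcal M)$ for the dual of $L^1(0,T;C(\overline\Omega\times\Sph))$. For a space-time set $U$, $U(t)$ denotes its time slice.

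\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary. Let $T,\rho_i,\sigma_i>0$, $\vv^0\in H$ and $\ff\in L^2(Q)$. Let $E_1^0,E_2^0\subset\Omega$ be disjoint open sets of finite perimeter with $|\Omega\setminus(E_1^0\cup E_2^0)|=0$. Assume {\rm(G)} and {\rm(g)}. Then there exist
\begin{gather*}
\vv\in L^\infty(0,T;H)\cap L^2(0,T;V_2),\qquad \bS\in L^1(Q;\R^{d\times d}_{\rm sym}),\qquad\sw\in L^{r_w'}(\Gamma),\\
\chi_i\in C([0,T];L^1(\Omega))\cap L^\infty(0,T;BV(\Omega)),\qquad0\le\mu^i\in L^\infty_w(0,T;\mathcal M)
\end{gather*}
with $\chi_i\in\{0,1\}$, $\chi_1+\chi_2=1$, $\chi_i\bD\vv\in L^{r_i}(Q)$, $\chi_i\bS\in L^{r_i'}(Q)$ and $\vv\in L^{r_w}(\Gamma)$, such that the following holds for $\rho:=\rho_1\chi_1+\rho_2\chi_2$ and $\rho^0:=\rho(0)$.

\smallskip\noindent
{\rm(a)} $\chi_i(0)=1_{E_i^0}$, and for all $\psi\in C^1(\overline\Omega)$ and $t\in[0,T]$,
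\begin{equation}\label{transp}
\int_\Omega(\chi_i(t)-\chi_i(0))\psi=\int_0^t\!\!\int_\Omega\chi_i\vv\cdot\nabla\psi .
\end{equation}
{\rm(b)} For a.a.\ $t$ and all $\bs\psi\in C^1(\overline\Omega;\R^d)$,
\begin{equation}\label{compat}
\int\nn\cdot\bs\psi(x)\,d\mu^i_t(x,\nn)=\int_\Omega\chi_i(t)\diver\bs\psi .
\end{equation}
{\rm(c)} For all $\ww\in\CC$ and a.a.\ $t$,
\begin{equation}\label{mom}
\int_\Omega\big((\rho\vv)(t)-\rho^0\vv^0\big)\cdot\ww=\int_0^t\Big(\int_\Omega\big((\rho\vv\otimes\vv-\bS):\nabla\ww+\rho\ff\cdot\ww\big)-\int_{\partial\Omega}\sw\cdot\ww-\sum_i\sigma_i\,\delta\mu^i_\tau(\ww)\Big)d\tau .
\end{equation}
{\rm(d)} $\bG_i(\bS,\bD\vv)=\bs0$ a.e.\ in $\{\chi_i=1\}$, and $\bg(\sw,\vv)=\bs0$ a.e.\ on $\Gamma$.

\smallskip\noindent
{\rm(e)} With $\mathcal E^0:=\frac12\int_\Omega\rho^0|\vv^0|^2+\sum_i\sigma_iP(E_i^0)$, for a.a.\ $t$,
\begin{equation}\label{energy}
\frac12\int_\Omega(\rho|\vv|^2)(t)+\sum_i\sigma_i\|\mu^i_t\|+\int_0^t\!\!\int_\Omega\bS:\bD\vv+\int_0^t\!\!\int_{\partial\Omega}\sw\cdot\vv\le\mathcal E^0+\int_0^t\!\!\int_\Omega\rho\ff\cdot\vv .
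\end{equation}
{\rm(f)} If the $i$-th fluid is thickening, there is a relatively open set $U_i\subset[0,T]\times\Omega$ with the following properties. For every $t$, $\chi_i(t)=1_{U_i(t)}$ a.e. For a.a.\ $t$, both $\mu^1_t$ and $\mu_t^2$ vanish on $U_i(t)\times\Sph$. For all $t\in[0,T]$ and $\eta\in(0,1)$,
\begin{equation}\label{layer}
\big|\{x\in U_i(t):\dist(x,\partial U_i(t))<\eta\}\big|\le\omega_i(\eta),
\end{equation}
where $\omega_i(\eta):=|\{a\in E_i^0:\dist(a,\partial E_i^0)<2\sqrt\eta\}|+C|\log\eta|^{-r_i}$ and $C$ depends only on the data.
\end{theorem}

Since $E_i^0$ is open, $\omega_i(\eta)\to0$ as $\eta\to0$. If both fluids are thickening, then $K:=([0,T]\times\overline\Omega)\setminus(U_1\cup U_2)$ is compact, it carries both varifolds, and $|K(t)|=0$ for every $t$.

\begin{remark}\rm
Consider the no-slip case with $\sigma_1=\sigma_2=\sigma/2$. Reverse the orientation of $\mu^2_t$, take the mean with $\mu^1_t$ and restrict the result to $\Omega\times\Sph$. This gives a single varifold as in \cite{Abels}. By \eqref{compat}, the masses of $\mu_t^1$ and $\mu_t^2$ on the wall add up to at least $\Hd(\partial\Omega)$. Hence \eqref{energy} implies the usual energy inequality, with the perimeter relative to $\Omega$.
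\end{remark}

We need three auxiliary facts. The first is the consequence of the solenoidal Lipschitz truncation of Breit, Diening and Schwarzacher \cite{BDS} that is stated in \cite[Lemma~5.2]{BMM23}. Multiples of a cylinder are concentric with it.

\begin{lemma}\label{BDS}
Let $r>d$ and $Q_0=I_0\times B_0$, with $I_0$ an interval and $B_0$ a ball. Let $\uu^n$ be divergence-free and tend to zero weakly in $L^r(I_0;W^{1,r}(B_0))$, weakly$^*$ in $L^\infty(I_0;L^2(B_0))$ and strongly in $L^1(Q_0)$. Let $\bH_1^n\tow\bs0$ in $L^{r'}(Q_0)$ and $\bH_2^n\to\bs0$ in $L^\alpha(Q_0)$ for some $\alpha>1$. Assume that
\[
\int_{Q_0}\uu^n\cdot\partial_t\vp=\int_{Q_0}(\bH_1^n+\bH_2^n):\nabla\vp\qquad\text{for all divergence-free }\vp\in C_c^\infty(Q_0).
\]
Then there are a smooth $\xi$ with $1_{\frac18Q_0}\le\xi\le1_{\frac16Q_0}$ and, for all large $k$, sets $O_{n,k}$ with $\limsup_n|O_{n,k}|\le C2^{-k}$, such that for each $\bs K\in L^{r'}(Q_0)$
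\[
\limsup_{n\to\infty}\Big|\int_{Q_0\setminus O_{n,k}}\xi\,(\bH_1^n+\bs K):\nabla\uu^n\Big|\le C2^{-k/r},
\]
with $C$ independent of $k$.
\end{lemma}

The second is the usual compactness argument for a variable density, compare \cite{Lions}.

\begin{lemma}\label{compact}
Let $0<c\le\rho^n\le C$ and $\rho^n\to\rho$ in $L^1(Q)$. Let $\vv^n$ be bounded in $L^\infty(0,T;H)$ and $\vv^n\tow\vv$ in $L^2(0,T;V_2)$. Suppose that the functions $t\mapsto\int_\Omega\rho^n\vv^n\cdot\ww$ are equicontinuous for each $\ww$ in a set whose span is dense in $H$. Then $\vv^n\to\vv$ in $L^\alpha(Q)$ for all $\alpha<2+4/d$, and in $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\mathbb P(\rho^n\vv^n)(t)\tow\mathbb P(\rho\vv)(t)$ in $H$ for a.a.\ $t$. Since $H$ embeds compactly in $V_2^*$, the convergence is strong in $L^2(0,T;V_2^*)$. Hence $\int_Q\rho^n|\vv^n|^2\to\int_Q\rho|\vv|^2$, and so $\int_Q\rho^n|\vv^n-\vv|^2\to0$. The rest follows by interpolation and from $\|\uu\|_{L^2(\partial\Omega)}^2\le C\|\uu\|_2\|\uu\|_{W^{1,2}}$.
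\end{proof}

The third is where the condition $r_i>d$ enters.

\begin{lemma}\label{morrey}
Let $\kappa>d$, $B=B(x,R)$, $y\in\partial B$ and $\uu\in W^{1,\kappa}(B;\R^d)$. Put $m:=(|B|^{-1}\int_B|\bD\uu|^\kappa)^{1/\kappa}$. Then, with $C=C(d,\kappa)$,
\begin{equation}\label{km}
\Big|(\uu(x)-\uu(y))\cdot\frac{x-y}{R}\Big|\le CRm,\qquad|\uu(y)|\le CR^{-d/2}\|\uu\|_{L^2(B)}+CRm .
\end{equation}
\end{lemma}

\begin{proof}
By the inequalities of Korn and Morrey on the unit ball and by scaling, there is an affine field $\bs\ell$ with skew-symmetric gradient such that $|\uu-\bs\ell|\le CRm$ on $\overline B$. It remains to note that $(\bs\ell(x)-\bs\ell(y))\cdot(x-y)=0$ and $\sup_B|\bs\ell|\le CR^{-d/2}\|\bs\ell\|_{L^2(B)}$.
\end{proof}

\section{Proof of the theorem}\label{S6}

We use a single approximation parameter $\e\in(0,1)$ and set
\[
q:=\max\{r_1,r_2,d\}^2 .
\]
Thus $q>d+1$ and $q>r_i(r_i-1)$. Note also that $r_i\ge2$. Subsequences are not relabelled.

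\subsection{The approximate problem}

As in \cite{Abels}, the interface is moved by a smoothed velocity, and the capillary force is smoothed by the adjoint operator. Let $\operatorname{Ext}$ be an extension operator, obtained by higher-order reflection across $\partial\Omega$, which is bounded on $W^{k,\alpha}$ for $k=0,1,2$ and $1<\alpha<\infty$. With a standard mollifier $\zeta_\e$ supported in $B(0,\e)$, put
\[
J_\e\uu:=\mathbb P\big((\zeta_\e*\operatorname{Ext}\uu)|_\Omega\big).
\]
The projection $\mathbb P$ is bounded on every $W^{k,\alpha}(\Omega)$. This gives the following properties.
\begin{itemize}
\item[(J1)] $J_\e$ maps $H$ boundedly into every $C^k(\overline\Omega)$, and $J_\e\uu$ is divergence-free and tangent to $\partial\Omega$. Moreover, $\|J_\e\uu\|_2\le C\|\uu\|_2$ uniformly in $\e$.
\item[(J2)] $\|J_\e\uu-\uu\|_\infty\le C\e^{1-d/q}\|\uu\|_{W^{1,q}}$ for $\uu\in V_q$.
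\item[(J3)] $J_\e\ww\to\ww$ in $C^1(\overline\Omega)$ for $\ww\in\CC$.
\item[(J4)] If $\ww\in\CC$ is supported in a compact set $Z\subset\Omega$, then $J_\e\ww=\zeta_\e*\ww$ for $\e<\e_0(Z)$.
\end{itemize}
For (J2), interpolate between $\|J_\e\uu-\uu\|_q\le C\e\|\uu\|_{W^{1,q}}$ and the uniform bound in $W^{1,q}$. For (J3), use convergence in $W^{2,q}$.

Given $\vv\in L^\infty(0,T;H)$, let $\bb:=J_\e\vv$ and let $X(t,a)$ be the flow of $\bb$. Each $X(t,\cdot)$ is a volume-preserving diffeomorphism of $\overline\Omega$. We set
\[
E_i(t):=X(t,E_i^0),\qquad\chi_i(t):=1_{E_i(t)},\qquad\rho:=\rho_1\chi_1+\rho_2\chi_2 .
\]
Then \eqref{transp} holds with $\bb$ in place of $\vv$, for all $\psi\in W^{1,1}(\Omega)$. Extend $\bb$ smoothly to $\R^d$ and apply the change of variables for sets of finite perimeter \cite[Prop.~17.1]{Maggi}. For continuous $\Phi$ we get
\begin{equation}\label{area}
\int\Phi\,d\mu_{E_i(t)}=\int_{\partial^*E_i^0}\Phi\Big(X,\frac{\bN}{|\bN|}\Big)|\bN|\,d\Hd,\qquad\bN:=(\nabla X)^{-T}\nn_{E_i^0}.
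\end{equation}
Since $\partial_t\bN=-(\nabla\bb)^T\bN$ and $\diver\bb=0$, it follows that
\begin{equation}\label{dP}
\frac{d}{dt}P(E_i(t))=\delta\mu_{E_i(t)}(\bb(t)).
\end{equation}

These objects depend continuously on $\vv$ in the following sense. Let $\e$ be fixed and $\vv^m\tow^*\vv$ in $L^\infty(0,T;H)$. By (J1) and the Arzel\`a--Ascoli theorem, $X^m\to X$ in $C([0,T];C^1(\overline\Omega))$. Therefore
\begin{equation}\label{cont}
\chi_i^m\to\chi_i\ \text{ in }C([0,T];L^1(\Omega)),\qquad\int\Phi\,d\mu_{E_i^m(t)}\to\int\Phi\,d\mu_{E_i(t)}\ \text{ uniformly in }t .
\end{equation}

Let $\bS_{i,\e}$ and $\sw_\e$ be the maps that Lemma~\ref{eps} associates with $\A_i$ and $\A_w$, and define
\[
\bSig(\chi,\bD):=\sum_i\chi_i\,\bS_{i,\e}(\bD)+\e|\bD|^{q-2}\bD .
\]
This function is continuous and monotone in $\bD$. It satisfies $\bSig:\bD\ge\e|\bD|^q$ and $|\bSig|\le C(1+|\bD|^{q-1})$. For $\bY\in L^{q'}(Q)$ and $\ww\in V_q$ we abbreviate
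\[
\langle F[\vv,\bY],\ww\rangle:=\int_\Omega(\rho\ff\cdot\ww-\bY:\bD\ww)-\int_{\partial\Omega}\sw_\e(\vv)\cdot\ww-\sum_i\sigma_i\,\delta\mu_{E_i(t)}(J_\e\ww).
\]

\begin{lemma}\label{approx}
For each $\e\in(0,1)$ there is $\vv\in L^\infty(0,T;H)\cap L^q(0,T;V_q)$ such that, with $\bY=\bSig(\chi,\bD\vv)$, for a.a.\ $t$ and all $\ww\in V_q$,
\begin{gather}
\int_\Omega\big((\rho\vv)(t)-\rho^0\vv^0\big)\cdot\ww=\int_0^t\Big(\int_\Omega\rho\,\vv\otimes\bb:\nabla\ww+\langle F[\vv,\bY],\ww\rangle\Big),\label{mome}\\
\frac12\int_\Omega(\rho|\vv|^2)(t)+\sum_i\sigma_iP(E_i(t))+\int_0^t\!\!\int_\Omega\bY:\bD\vv+\int_0^t\!\!\int_{\partial\Omega}\sw_\e(\vv)\cdot\vv=\mathcal E^0+\int_0^t\!\!\int_\Omega\rho\ff\cdot\vv .\label{ene}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Galerkin solutions.} Choose $\ww_k\in\CC$ orthonormal in $H$, with span dense in $V_q$. We look for $\vv^m=\sum_{k\le m}c_k(t)\ww_k$ such that $\vv^m(0)$ is the orthogonal projection of $\vv^0$ and, with $\bY^m:=\bSig(\chi^m,\bD\vv^m)$,
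\begin{equation}\label{gal}
\int_\Omega\rho^m\big(\partial_t\vv^m+(\bb^m\cdot\nabla)\vv^m\big)\cdot\ww_k=\langle F[\vv^m,\bY^m],\ww_k\rangle,\qquad k\le m .
\end{equation}
This system has the form $M\dot c=\mathcal R$ with $M\ge\min_i\rho_i\,\bI$. By \eqref{cont}, $M(t)$ and $\mathcal R(t)$ depend continuously on $c|_{[0,t]}$, and $|\mathcal R(t)|\le C(1+\|\ff(t)\|_2)$ on bounded sets of $c$. Schauder's theorem gives a local solution, which can be continued as long as it is bounded.

Multiply \eqref{gal} by $c_k$, sum over $k$, and use the transport equation for $\rho^m$ and \eqref{dP}. This yields \eqref{ene} for $\vv^m$, with $\vv^m(0)$ in place of $\vv^0$. Hence $\vv^m$ exists on $[0,T]$. By Korn's inequality it is bounded in $L^\infty(0,T;H)\cap L^q(0,T;V_q)$. The transport equation also turns \eqref{gal} into the form \eqref{mome}.

\emph{Step 2: the limit $m\to\infty$.} We may assume that $\vv^m\tow\vv$ in the above spaces and that $\bY^m\tow\bY$ in $L^{q'}(Q)$. Then \eqref{cont} holds. Lemma~\ref{compact} gives $\vv^m\to\vv$ in $L^2(Q)$ and in $L^2(\Gamma)$. Since $\sw_\e$ is Lipschitz, we obtain \eqref{mome} with this $\bY$. By separability, the exceptional set of times does not depend on $\ww$. Moreover, $F:=F[\vv,\bY]$ belongs to $L^{q'}(0,T;V_q^*)$.

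\emph{Step 3: identification of $\bY$.} We use time differences, a standard device for variable densities; compare \cite{FR}. Let $\mathcal K(t):=\frac12\int_\Omega(\rho|\vv|^2)(t)$. Pointwise,
\[
\tfrac12(\rho|\vv|^2)(t+h)-\tfrac12(\rho|\vv|^2)(t)\ge\big((\rho\vv)(t+h)-(\rho\vv)(t)\big)\cdot\vv(t)-\tfrac12\big(\rho(t+h)-\rho(t)\big)|\vv(t)|^2,
\]
because the two sides differ by $\frac12\rho(t+h)|\vv(t+h)-\vv(t)|^2$. We integrate over $\Omega$, use \eqref{mome} with $\ww=\vv(t)$, and use the transport equation with $\psi=\frac12|\vv(t)|^2$. As $\bb$ is bounded,
\[
\mathcal K(t+h)-\mathcal K(t)\ge\int_t^{t+h}\Big(\langle F(\tau),\vv(t)\rangle-C\|\vv(\tau)-\vv(t)\|_2\|\nabla\vv(t)\|_2\Big)d\tau .
\]
Divide by $h$, integrate over $t\in(0,t_*)$ and let $h\to0_+$. The last term disappears by the continuity of translations in $L^2(Q)$. Furthermore, $\mathcal K(t)\ge\int_\Omega(\rho\vv)(t)\cdot\ww-\frac12\int_\Omega\rho(t)|\ww|^2$ for all $\ww\in\CC$. Using \eqref{mome} and then letting $\ww\to\vv^0$ in $H$, we get $\liminf_{h\to0}h^{-1}\int_0^h\mathcal K\ge\frac12\int_\Omega\rho^0|\vv^0|^2$. Therefore
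\[
\mathcal K(t_*)\ge\frac12\int_\Omega\rho^0|\vv^0|^2+\int_0^{t_*}\langle F,\vv\rangle\qquad\text{for a.a.\ }t_* .
\]
By \eqref{dP}, this is \eqref{ene} with ``$\ge$''. In the energy identity for $\vv^m$, all terms except the one with $\bY^m$ converge to their counterparts for a.a.\ $t_*$. Comparing the two relations, we find
\[
\lim_m\int_0^{t_*}\!\!\int_\Omega\bY^m:\bD\vv^m\le\int_0^{t_*}\!\!\int_\Omega\bY:\bD\vv .
\]
For each $\bs Z\in L^q(Q)$ we have $\bSig(\chi^m,\bs Z)\to\bSig(\chi,\bs Z)$ in $L^{q'}(Q)$. Minty's argument now gives $\bY=\bSig(\chi,\bD\vv)$ and equality in the last display. This proves \eqref{ene}.
\end{proof}

\subsection{Uniform estimates and the limit $\e\to0_+$}

From now on the objects of Lemma~\ref{approx} carry the index $\e$, and constants do not depend on $\e$. Set
\begin{align*}
\tS_i^\e&:=\chi_i^\e\big(\bS_{i,\e}(\bD\vv^\e)-\e\bD\vv^\e\big),&\tD_i^\e&:=\chi_i^\e\big(\bD\vv^\e-\e\bS_{i,\e}(\bD\vv^\e)\big),\\
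\tilde\sw^\e&:=\sw_\e(\vv^\e)-\e\vv^\e,&\tilde\vv^\e&:=\vv^\e-\e\sw_\e(\vv^\e).
\end{align*}
Because the graphs contain the origin, $(\tS^\e_i,\tD^\e_i)\in\A_i$ a.e.\ in the whole of $Q$. Also, $(\tilde\sw^\e,\tilde\vv^\e)\in\A_w$ a.e.\ on $\Gamma$. From \eqref{ene}, \eqref{epsb} and (A2) we obtain
\begin{equation}\label{est}
\begin{aligned}
&\|\vv^\e\|_{L^\infty(0,T;H)}+\sup_t\sum_iP(E_i^\e(t))+\e\|\bD\vv^\e\|_{L^q(Q)}^q\le C,\\
&\|\tS_i^\e\|_{L^{r_i'}(Q)}+\|\tD_i^\e\|_{L^{r_i}(Q)}+\|\tilde\sw^\e\|_{L^{r_w'}(\Gamma)}+\|\tilde\vv^\e\|_{L^{r_w}(\Gamma)}\le C .
\end{aligned}
\end{equation}
By \eqref{epsb} and the choice of $q$,
\begin{equation}\label{Derr}
\|\chi_i^\e\bD\vv^\e-\tD_i^\e\|_{L^{r_i}(Q)}\le C\e\big(1+\|\bD\vv^\e\|_{L^q(Q)}^{r_i-1}\big)\le C\e^{1-(r_i-1)/q}\to0 .
\end{equation}
Consequently,
\begin{equation}\label{Dest}
\|\chi_i^\e\bD\vv^\e\|_{L^{r_i}(Q)}+\|\vv^\e\|_{L^2(0,T;V_2)}\le C .
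\end{equation}
The approximate stress splits as
\begin{equation}\label{split}
\bY^\e=\tS_1^\e+\tS_2^\e+\bs Z^\e,\qquad\bs Z^\e:=\e\bD\vv^\e+\e|\bD\vv^\e|^{q-2}\bD\vv^\e\to\bs0\quad\text{in }L^{q'}(Q).
\end{equation}
Finally, by (J2), \eqref{est} and Korn's inequality, the function $\beta^\e(t):=\|\bb^\e(t)-\vv^\e(t)\|_\infty$ satisfies
\begin{equation}\label{beta}
\|\beta^\e\|_{L^q(0,T)}\le C\e^{1-(d+1)/q}\to0 .
\end{equation}

The functions $\chi_i^\e$ are bounded in $L^\infty(0,T;BV(\Omega))$, and their time derivatives are bounded in $L^\infty(0,T;(W^{1,2}(\Omega))^*)$. Hence $\chi_i^\e\to\chi_i$ in $C([0,T];L^1(\Omega))$ along a sequence. For $\ww\in\CC$, the integrand on the right of \eqref{mome} is bounded in $L^\alpha(0,T)$ for some $\alpha>1$, by \eqref{est}--\eqref{split}, (J1) and (J3). So Lemma~\ref{compact} applies. Together with \eqref{beta} it gives
\begin{equation}\label{conv}
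\begin{aligned}
&\vv^\e\tow\vv\ \text{ in }L^2(0,T;V_2),\qquad\vv^\e\to\vv\ \text{ in }L^2(\Gamma)\text{ and a.e.\ on }\Gamma,\\
&\vv^\e\to\vv\ \text{ and }\ \bb^\e\to\vv\ \text{ in }L^\alpha(Q)\text{ for }\alpha<2+4/d,\\
&\tS_i^\e\tow\bS_i\ \text{ in }L^{r_i'}(Q),\qquad\tD_i^\e\tow\chi_i\bD\vv\ \text{ in }L^{r_i}(Q),\\
&\tilde\sw^\e\tow\sw\ \text{ in }L^{r_w'}(\Gamma),\qquad\mu_{E_i^\e(\cdot)}\tow^*\mu^i\ \text{ in }L^\infty_w(0,T;\mathcal M).
\end{aligned}
\end{equation}
The limit of $\tD_i^\e$ is identified by \eqref{Derr} and the strong convergence of $\chi_i^\e$. The latter also shows that $\bS_i=\bs0$ on $\{\chi_i=0\}$. We put $\bS:=\bS_1+\bS_2$, so that $\bS_i=\chi_i\bS$.

We can now pass to the limit in the transport equation, in the Gauss--Green formula for $E_i^\e(t)$, and, using (J3), in \eqref{mome}. This proves (a), (b) and (c).

\subsection{A thickening fluid stays open}

We prove (f). Fix $i$ with $r_i>d$, and fix $\kappa\in(d,r_i)$. For $x\in\overline\Omega$ define
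\begin{equation}\label{Rdef}
R^\e(t,x):=\dist\big(x,\R^d\setminus E_i^\e(t)\big)=\min_{c\in\overline\Omega\setminus E_i^0}|x-X^\e(t,c)| .
\end{equation}
The ball with centre $x$ and radius $R^\e(t,x)$ lies in $E_i^\e(t)$. On this ball, therefore, $\bD\vv^\e=\chi_i^\e\bD\vv^\e$, and \eqref{Dest} is available.

Let $x(\cdot)$ be a Lipschitz curve in $\overline\Omega$. Then $R(t):=R^\e(t,x(t))$ is Lipschitz. Take a time $t$ at which $R$ and $x$ are differentiable, $R(t)>0$, and $\bb^\e:(0,T)\to C(\overline\Omega)$ has a Lebesgue point. Let $c$ be a minimizer in \eqref{Rdef} and $y:=X^\e(t,c)$. The function $\tau\mapsto|x(\tau)-X^\e(\tau,c)|$ lies above $R$ and touches it at $t$. The two derivatives thus agree, that is,
\begin{equation}\label{Rdot}
\dot R(t)=\big(\dot x(t)-\bb^\e(t,y)\big)\cdot\frac{x(t)-y}{R(t)} .
\end{equation}
We use this formula for two kinds of curves.

\subsubsection{Fixed points: convergence of $R^\e$}
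Let $x$ be constant. By \eqref{Rdot}, the second inequality in \eqref{km} and H\"older's inequality,
\[
|\dot R|\le CR^{-d/2}\|\vv^\e(t)\|_2+CR^{1-d/r_i}\|(\chi_i^\e\bD\vv^\e)(t)\|_{r_i}+\beta^\e(t)
\]
for a.a.\ $t$ with $R(t)>0$. Since $R\le\operatorname{diam}\Omega$, we conclude that for a.a.\ $t$
\[
\big|\partial_t(R^\e)^{1+d/2}(t,x)\big|\le C\big(\|\vv^\e(t)\|_2+\|(\chi_i^\e\bD\vv^\e)(t)\|_{r_i}+\beta^\e(t)\big).
\]
The right-hand side is bounded in $L^2(0,T)$. In addition, $R^\e$ is $1$-Lipschitz in $x$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $[0,T]\times\overline\Omega$ to a continuous function $R^0$, which vanishes on $[0,T]\times\partial\Omega$. We define
\[
U_i:=\{R^0>0\}.
\]
If $Z\subset U_i$ is compact, then for small $\e$
\begin{equation}\label{inside}
B(x,2\e)\subset E_i^\e(t)\qquad\text{for all }(t,x)\in Z .
\end{equation}
The open set $E_i^\e(t)$ meets neither $\partial E_1^\e(t)$ nor $\partial E_2^\e(t)$. Hence both limit varifolds vanish over $U_i$, and $\chi_i(t)=1$ a.e.\ in $U_i(t)$ for every $t$. It remains to show that $U_i(t)$ exhausts the $i$-th fluid.

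\subsubsection{Fluid particles: the logarithmic estimate}
Let $x(t)=X^\e(t,a)$ with $a\in E_i^0$. Then $R(t)>0$ for all $t$, and $\dot x=\bb^\e(t,x)$. Denote by $M$ the Hardy--Littlewood maximal operator in $x$, applied to functions extended by zero, and set
\[
m^\e:=\big(M(\chi_i^\e|\bD\vv^\e|^\kappa)\big)^{1/\kappa}.
\]
By \eqref{Rdot} and the first inequality in \eqref{km},
\begin{equation}\label{log}
|\dot R(t)|\le C\,m^\e(t,X^\e(t,a))\,R(t)+2\beta^\e(t).
\end{equation}
Gronwall's inequality, used backwards in time, gives for all $t\in[0,T]$
\begin{equation}\label{gron}
\dist(a,\partial E_i^0)\le\Big(R^\e(t,X^\e(t,a))+2\|\beta^\e\|_{L^1(0,T)}\Big)e^{\Lambda^\e(a)},\qquad\Lambda^\e(a):=C\int_0^Tm^\e(\tau,X^\e(\tau,a))\,d\tau .
\end{equation}
The flow preserves volume, and $M$ is bounded on $L^{r_i/\kappa}$ because $\kappa<r_i$. Thus, by \eqref{Dest},
\begin{equation}\label{Lam}
\|\Lambda^\e\|_{L^{r_i}(\Omega)}\le C\|m^\e\|_{L^{r_i}(Q)}\le C\|\chi_i^\e\bD\vv^\e\|_{L^{r_i}(Q)}\le C .
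\end{equation}

Fix $\eta\in(0,1)$ and take $\e$ so small that $2\|\beta^\e\|_{L^1(0,T)}\le\eta$. If $R^\e(t,X^\e(t,a))<\eta$, then \eqref{gron} shows that
\[
\text{either}\quad\dist(a,\partial E_i^0)<2\sqrt\eta\qquad\text{or}\quad\Lambda^\e(a)>\tfrac12|\log\eta| .
\]
By volume preservation, \eqref{Lam} and Chebyshev's inequality,
\[
|\{x\in E_i^\e(t):R^\e(t,x)<\eta\}|\le\omega_i(\eta)\qquad\text{for all }t\in[0,T].
\]
Since $\chi_i^\e(t)\to\chi_i(t)$ in $L^1(\Omega)$ and $R^\e\to R^0$ uniformly, Fatou's lemma gives
\begin{equation}\label{layer2}
|\{x\in\Omega:\chi_i(t,x)=1,\ R^0(t,x)<\eta\}|\le\omega_i(\eta).
\end{equation}
Letting $\eta\to0$, we find that $\chi_i(t)=0$ a.e.\ outside $U_i(t)$. Finally, $R^0(t,\cdot)$ is $1$-Lipschitz and vanishes on $\partial U_i(t)$. So $R^0(t,x)\le\dist(x,\partial U_i(t))$, and \eqref{layer2} implies \eqref{layer}. This proves (f).

\subsection{Identification of the constitutive equations}

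\subsubsection{On the wall}
By \eqref{epsb} and \eqref{conv}, $\tilde\vv^\e\to\vv$ a.e.\ on $\Gamma$. By \eqref{est}, the convergence is also weak in $L^{r_w}(\Gamma)$. As $\tilde\sw^\e$ is bounded in $L^{r_w'}(\Gamma)$, the product $\tilde\sw^\e\cdot(\tilde\vv^\e-\vv)$ tends to zero in measure. Lemma~\ref{minty}(i) with $\bS^*=\bs0$ gives $\bg(\sw,\vv)=\bs0$ a.e.

\subsubsection{In a Newtonian fluid}
Here $\tS_i^\e=2\nu_i\tD_i^\e$, and \eqref{conv} gives $\chi_i\bS=2\nu_i\chi_i\bD\vv$.

\subsubsection{In a thickening fluid}
Let $r:=r_i>d$, and let $Q_0=I_0\times B_0$ be a cylinder whose closure lies in $U_i\cap Q$. We test \eqref{mome} and \eqref{mom} with divergence-free fields supported in $Q_0$. By \eqref{inside} and (J4), for small $\e$ we have $\rho^\e=\rho=\rho_i$ in $Q_0$, and all capillary and wall terms vanish. The body force cancels in the difference of the two equations. Hence the equation in Lemma~\ref{BDS} holds with
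\[
\uu^\e:=\vv^\e-\vv,\qquad\bH_1^\e:=\rho_i^{-1}(\tS_i^\e-\bS),\qquad\bH_2^\e:=\rho_i^{-1}\bs Z^\e+\vv\otimes\vv-\vv^\e\otimes\bb^\e .
\]
By \eqref{est}, \eqref{Dest} and Korn's inequality on $B_0$, $\uu^\e$ is bounded in $L^r(I_0;W^{1,r}(B_0))$. The required convergences then follow from \eqref{split} and \eqref{conv}.

Choose $\bS^*\in L^{r'}(Q_0)$ with $(\bS^*,\bD\vv)\in\A_i$ a.e., and put
\[
\Theta^\e:=(\tS_i^\e-\bS^*):(\tD_i^\e-\bD\vv)\ge0 .
\]
By \eqref{Derr}, $\Theta^\e-(\tS_i^\e-\bS^*):\nabla\uu^\e\to0$ in $L^1(Q_0)$. Lemma~\ref{BDS} with $\bs K=\rho_i^{-1}(\bS-\bS^*)$ therefore gives
\[
\limsup_{\e\to0}\int_{\frac18Q_0\setminus O_{\e,k}}\Theta^\e\le C2^{-k/r}.
\]
For any $\lambda>0$ it follows that
\[
\limsup_{\e\to0}\big|\{\Theta^\e>\lambda\}\cap\tfrac18Q_0\big|\le C2^{-k}+C\lambda^{-1}2^{-k/r}.
\]
Since $k$ is arbitrary, $\Theta^\e\to0$ in measure on $\frac18Q_0$. By Lemma~\ref{minty}(i), $\bG_i(\bS,\bD\vv)=\bs0$ a.e.\ there. Countably many such cylinders cover $U_i\cap Q$, and by (f) this set equals $\{\chi_i=1\}$ up to a null set. The proof of (d) is complete.

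\subsection{Energy inequality}

By \eqref{epsb}, identity \eqref{ene} becomes an inequality ``$\le$'' when its two dissipative integrands are replaced by $\sum_i\tS_i^\e:\tD_i^\e$ and $\tilde\sw^\e\cdot\tilde\vv^\e$. We multiply this inequality by a nonnegative $\phi\in C_c(0,T)$ and integrate in time. The kinetic energy, the masses of the varifolds and the work of $\ff$ converge by \eqref{conv}. By (d), $(\chi_i\bS,\chi_i\bD\vv)\in\A_i$ a.e.\ in $Q$ and $(\sw,\vv)\in\A_w$ a.e.\ on $\Gamma$. So Lemma~\ref{minty}(ii), with $\theta(t)=\int_t^T\phi$, applies to the dissipative terms. As $\phi$ is arbitrary, \eqref{energy} follows. Theorem~\ref{main} is proved. \qed

\section{Extensions, open problems and concluding remarks}\label{S7}

The proof does not use that there are only two fluids. It applies unchanged to any finite number of them, each Newtonian or thickening, with surface energy $\sum_i\sigma_iP(E_i)$.

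Two questions remain open. First, we do not prove that $\mu^i_t$ is the varifold of the set $\{\chi_i(t)=1\}$. Two sheets of the interface may still collapse onto each other and leave a hidden boundary. Part (f) shows only that such a boundary cannot enter the open set occupied by a thickening fluid, and that for two thickening fluids it lies in a compact null set.

Second, nonlinear laws with $r_i\le d$ are not covered. These include fluids that remain shear-thinning at arbitrarily high shear rates. The restriction comes from Lemma~\ref{morrey}. For $r\le d$, points have zero $W^{1,r}$-capacity, so the dissipation no longer controls the velocity of the nearest interface point in \eqref{Rdot}. For $r<d$, trajectories of Sobolev fields can indeed be non-unique for a set of initial points of positive measure \cite{BCD}. We expect that progress in this range will require using the balance of forces at the interface, which plays no role in \eqref{log}.

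\end{document}
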